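# Canonical formulas for $k$-potent residuated lattices: a proof without quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili, Galatos and Spada proved that, over $k$-potent commutative integral residuated lattices, every formula is equivalent to finitely many canonical formulas. We give a short proof from the axioms. It replaces the passage through filters, quotients and infinite subdirectly irreducible algebras by one extremal choice: an idempotent that shrinks a certain finite set as much as possible. With small changes, the proof also works without integrality.

## 1. What is known and what is new

Canonical formulas originate in work of Jankov and Zakharyaschev; see the surveys [2, 5]. Bezhanishvili, Galatos and Spada [3, Theorems 3.4 and 3.11] introduced them for the substructural logic $\mathsf{FL}^k_{ew}$. They proved that every formula is equivalent to finitely many canonical formulas, so that these axiomatise all extensions of the logic. The model for their result is the intuitionistic theorem of [1].

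The proof in [3] is the only one I know. It shows that an algebra refutes a formula, or one of the associated canonical formulas, exactly when one of finitely many finite algebras embeds, in a partial sense, into one of its subdirectly irreducible quotients. It uses:

1. Birkhoff's subdirect representation theorem (in Propositions 3.8 and 3.9);
2. the correspondence between filters and congruences, and the description of generated filters (in Proposition 3.9);
3. the theorem that every subdirectly irreducible algebra in the variety, even an infinite one, has a second greatest element (Theorem 2.7, which relies on structure theory from [6]);
4. a refutation criterion for canonical formulas in terms of $(D^\wedge,D^\to)$-embeddings (Lemma 3.6 and Proposition 3.9);
5. Blok and van Alten's construction [4] of a finite residuated lattice on a finitely generated $(\cdot,\vee)$-subalgebra (Lemmas 3.1 and 3.2).

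We prove the same theorem, with the same definition of canonical formula, **without ingredients 1–4**. The form of ingredient 5 that we need is proved below, so the proof of the theorem relies on no cited result. The criterion in item 4 has other uses in [3], but it is not part of the theorem and we do not reprove it.

The new idea is the following. Suppose that a valuation $v$ refutes $\varphi$ in $B$, and let $S\subseteq B$ be the finite set generated under $\cdot$ and $\vee$ by the values of subformulas and constants.

> Among the idempotents $e\in B$ with $e\not\le v(\varphi)$, choose one for which $eS$ has the fewest elements.

Minimality yields one non-inequality, (1) below. It shows both that $eS$ is subdirectly irreducible and that the canonical formula of $eS$ fails in $B$ itself, under the valuation $X_a\mapsto a$.

## 2. The theorem

Fix $k\ge1$. An *algebra* is a $k$-potent commutative integral residuated lattice $(B,\cdot,\vee,\wedge,\to,1)$. This means that $(B,\vee,\wedge)$ is a lattice with top $1$, that $(B,\cdot,1)$ is a commutative monoid satisfying $x^{k+1}=x^k$, and that
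$$xy\le z\iff y\le x\to z .$$
It follows that multiplication is monotone and distributes over $\vee$, that $xy\le y\le x\to y$, and that $x\to y=1$ iff $x\le y$. We write $x\leftrightarrow y$ for $(x\to y)\wedge(y\to x)$.

Besides $1$, the language may contain a constant $\bot$ for the least element, an unconstrained constant $0$, or both. Throughout, $c$ ranges over the constants and $\circ$ over $\{\cdot,\vee,\wedge,\to\}$. We write $B\models\varphi$ if every valuation in $B$ gives $\varphi$ the value $1$. An algebra is *subdirectly irreducible* (s.i.) if it has two distinct elements that are identified by every congruence other than equality.

**Definition** ([3, Definition 3.5]). Let $A$ be a finite s.i. algebra, let $D^\wedge,D^\to\subseteq A^2$, and put $D^{\cdot}=D^\vee=A^2$. Take a variable $X_a$ for each $a\in A$. The *canonical formula* $\gamma(A,D^\wedge,D^\to)$ is $\Gamma^k\to\Delta$, where
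$$
\Gamma=\bigwedge_c\,(X_{c_A}\leftrightarrow c)\ \wedge\ \bigwedge_{\circ}\ \bigwedge_{(a,b)\in D^\circ}\big(X_{a\circ_A b}\leftrightarrow (X_a\circ X_b)\big),
\qquad
\Delta=\bigvee_{a\not\le b}(X_a\to X_b).
$$

Fix a formula $\varphi$. For a valuation $w$ of its variables in a finite s.i. algebra $A$, let $\gamma(A,w)$ be the canonical formula with
$$D^\circ=\{(w(\psi),w(\chi)) : \psi\circ\chi\text{ is a subformula of }\varphi\}\qquad\text{for }\circ\in\{\wedge,\to\}.$$
Let $n$ be the number of formulas that are constants or subformulas of $\varphi$, and put $N=2^{(k+1)^n}$. Define
$$\Phi=\{\gamma(A,w) : A\text{ is s.i.},\ |A|\le N,\ w(\varphi)\ne1_A\}.$$
We identify formulas that differ by a renaming of variables, so $\Phi$ is finite.

**Theorem.** *For every algebra $B$, we have $B\models\varphi$ if and only if $B\models\gamma$ for all $\gamma\in\Phi$.*

Every axiomatic extension of $\mathsf{FL}^k_{ew}$ is sound and complete for the algebras validating its axioms [6]. Replacing each axiom by its set $\Phi$ therefore gives the logical form of the result, as in [3].

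**Corollary.** *Every axiomatic extension of $\mathsf{FL}^k_{ew}$ is axiomatisable by canonical formulas, and by finitely many if it is finitely axiomatisable.*

## 3. Proof

Every $k$-th power is idempotent, and so is every product of idempotents. We need three standard rules of calculation. Versions of them occur in the proofs of Theorem 2.7 and Lemma 4.2 of [3].

**Lemma.** *In any algebra, for all $x,y$ and every idempotent $e$:*

* (a) $(x\vee y)^k=x^k\vee y^k$;
* (b) $e\le x\to y$ *iff* $ex\le ey$, *and hence* $e\le x\leftrightarrow y$ *iff* $ex=ey$;
* (c) $e(x\circ y)=e(ex\circ ey)$.

*Proof.* (a) Each monomial of degree $2k$ in $x,y$ has $x^k$ or $y^k$ as a factor. So $(x\vee y)^k=(x\vee y)^{2k}\le x^k\vee y^k$. The reverse inequality is monotonicity.

(b) Both conditions are equivalent to $ex\le y$, because $ee=e$ and $ey\le y$.

(c) This is clear for $\cdot$ and $\vee$. For $\wedge$ and $\to$, multiply the following inequalities by $e$:
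$$e(x\wedge y)\le ex\wedge ey\le x\wedge y,\qquad e(ex\to ey)\le x\to y\le ex\to ey.\qquad\square$$

### If $B$ validates $\varphi$, it validates $\Phi$

Let $\gamma(A,w)\in\Phi$ and let $u$ be a valuation in $B$. Put $h(a)=u(X_a)$ and $e=u(\Gamma)^k$. We must show that $e\le u(\Delta)$.

Write $x\equiv y$ for $ex=ey$. By (c), this equivalence relation respects all operations. Since $e$ lies below the value of each conjunct of $\Gamma$, (b) gives
$$h(c_A)\equiv c,\qquad h(a\circ_Ab)\equiv h(a)\circ h(b)\quad\text{for }(a,b)\in D^\circ .$$
Put $v(p)=h(w(p))$ for each variable $p$ of $\varphi$. By induction, $v(\psi)\equiv h(w(\psi))$ for every subformula $\psi$ of $\varphi$. Hence
$$h(1_A)\equiv1=v(\varphi)\equiv h(w(\varphi)).$$
By (b), and because $1_A\not\le w(\varphi)$, we get $e\le h(1_A)\to h(w(\varphi))\le u(\Delta)$.

### If $B$ refutes $\varphi$, it refutes a member of $\Phi$

Let $v$ be a valuation in $B$ with $v(\varphi)\neq1$. Operations without a subscript are those of $B$.

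**Step 1: the extremal choice.** Consider the values under $v$ of the constants and the subformulas of $\varphi$. By commutativity and $k$-potency, they have at most $(k+1)^n$ distinct products. Let $S$ be the set of nonempty joins of these products. Then $S$ contains $1$, is closed under $\cdot$ and $\vee$, and has at most $N$ elements.

There is an idempotent $e\in B$ with $e\not\le v(\varphi)$, for instance $1$. Choose one for which
$$A=eS=\{ex:x\in S\}$$
has the fewest elements. The set $A$ is closed under $\cdot$ and $\vee$, and $e$ is its unit and its top. It also contains $ev(\varphi)<e$, so the following join is nonempty. We claim that
$$e\not\le\delta,\qquad\text{where }\ \delta=\bigvee\{a\to b: a,b\in A,\ a\not\le b\}.\tag{1}$$

Let $a\not\le b$ in $A$, and consider the idempotent $f=e(a\to b)^k$. By (b), $fa\le fb$. Thus multiplication by $f$ identifies the distinct elements $a\vee b$ and $b$ of $A$. Since $fe=f$, we have $|fS|=|fA|<|A|$, and minimality forces $f\le v(\varphi)$.

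Taking the join over all such pairs and using (a), we obtain $e\delta^k\le v(\varphi)$. If $e\le\delta$, then $e=e^{k+1}\le e\delta^k\le v(\varphi)$, which is false. This proves (1).

**Step 2: $A$ is an s.i. algebra.** The product $z$ of all elements of $A$ is the least element of $A$, and $z\le a\circ b$ for all $a,b\in A$. Following [4], we may therefore define
$$a\circ_Ab=\bigvee\{t\in A:t\le a\circ b\},\qquad c_A=ec .$$
For $t\in A$ we have $t\le a\circ_Ab$ iff $t\le a\circ b$. So $\cdot$ and $\vee$ are unchanged, $\wedge_A$ is the meet of $A$, and $\to_A$ is the residual of its multiplication. If $\bot$ is present, then $e\bot=\bot$ is least. Thus $A$ is an algebra. Since $t=et$ for all $t\in A$, the definition also gives
$$a\circ_Ab=e(a\circ b)\qquad\text{whenever }e(a\circ b)\in A.\tag{2}$$

Let $s=\bigvee\{a\in A:a<e\}$. Each such $a$ satisfies $a\le e\to a\le\delta$. So $s\le\delta$, and $s<e$ by (1). A congruence of $A$ other than equality identifies some pair $a\not\le b$. It then identifies $a\to_Ab$, which is at most $s$, with $b\to_Ab=e$. Joining both with $s$ shows that it identifies $s$ with $e$. Hence $A$ is s.i.

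**Step 3: the refutation.** Define a valuation in $A$ by $w(p)=ev(p)$ for the variables $p$ of $\varphi$. Then $w(\psi)=ev(\psi)$ for every subformula $\psi$ of $\varphi$. This holds by definition for variables and constants. For a subformula $\psi\circ\chi$, put $a=ev(\psi)$ and $b=ev(\chi)$. By (c), $e(a\circ b)=ev(\psi\circ\chi)\in A$, so (2) gives
$$a\circ_Ab=e(a\circ b)=ev(\psi\circ\chi),\tag{3}$$
which is the induction step. In particular $w(\varphi)=ev(\varphi)\ne e=1_A$, so $\gamma(A,w)\in\Phi$.

Evaluate $\gamma(A,w)$ in $B$ under $u(X_a)=a$. We have $c_A=ec$, and $a\circ_Ab=e(a\circ b)$ for all $(a,b)\in D^\circ$. The latter is trivial for $\cdot$ and $\vee$, and is (3) for $\wedge$ and $\to$. So every conjunct of $\Gamma$ takes a value of the form $ex\leftrightarrow x$, which is at least $e$ by (b). Hence $e=e^k\le u(\Gamma^k)$, whereas $e\not\le\delta=u(\Delta)$ by (1). Therefore $u(\Gamma^k\to\Delta)\ne1$. $\blacksquare$

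**Remark.** It matters that $e$ ranges over $B$ and not only over $S$. Take the Boolean algebra $B=\{\bot,a,\neg a,1\}$, with $\bot$ in the language, and let $\varphi=p$ and $v(p)=a$. Then $S=\{\bot,a,1\}$. The only candidate in $S$ is $e=1$, for which $\delta=a\vee\neg a=1$ and (1) fails. The minimiser is $e=\neg a\notin S$.

## 4. Dropping integrality

This section is not needed for the theorem. In [3, Section 6, item 1] the authors suggest trying to drop the axiom $x\le1$ by inserting $\wedge\,1$ into the canonical formulas. Our proof shows that this works. Validity now means that $1\le v(\varphi)$ for all $v$.

**Proposition.** *Over $k$-potent commutative residuated lattices, not necessarily integral, every formula is equivalent in the sense of the Theorem to finitely many formulas*
$$(\Gamma\wedge1)^k\to\bigvee_{a\not\le b}\big((X_a\to X_b)\wedge1\big),$$
*each built from a finite s.i. member $A$ of this variety.*

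*Proof.* Replace $\varphi$ by $\varphi\wedge1$, so that its validity again means that its value is always $1$. Replace $N$ by $N+1$, and use only idempotents $e\le1$. The Lemma keeps its proof, with (a) restricted to $x,y\le1$.

In the first direction, take $e=u(\Gamma\wedge1)^k$. In the second, meet each implication with the unit of its algebra, both in the definitions of $\delta$ and $f$ and in the proof that $A$ is s.i.

The only remaining use of integrality was to find an element of $A$ below every $a\circ b$. To supply one, enlarge $S$ before choosing $e$. Put $t=\bigvee S$, $m=\bigwedge S$, $r=t\to m$ and $z=r^k$. We have $m\le1\le t=tt$. Hence $r\le tr\le m$ and $t(tr)\le m$, so $tr=r$. For $x\in S$ it follows that $z\le r\le x$ and
$$z=zr\le zx\le zt=z .$$
Thus $S\cup\{z\}$ is closed under $\cdot$ and $\vee$, and $z$ is least and absorbing in it. Use this set in place of $S$. Then $ez$ is least and absorbing in $A$, so $ez\le a\circ b$ for all $a,b\in A$. The rest of the proof is unchanged. $\square$
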